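\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Least Degree of an Ample Gieseker Bundle on ${\bf P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gieseker showed that the cokernel of a general map $\OO(-d)^2\to\OO(-1)^4$ on the projective plane is an ample vector bundle for large $d$, although it has no sections. We prove that it is ample if and only if $d\geq 7$. The proof rests on a finite morphism of degree nine, defined by linkage in pencils of conics.
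\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d\geq 2$ be an integer. A general $4\times 2$ matrix of forms of degree $d-1$ defines a vector bundle $E_d$ of rank two on $\PP^2$:
$$0\longrightarrow \OO_{\PP^2}(-d)^{2}\longrightarrow \OO_{\PP^2}(-1)^{4}\longrightarrow E_d\longrightarrow 0.$$
Clearly $H^0(E_d)=0$. Gieseker \cite{Gie} discovered that $E_d$ is nevertheless ample when $d$ is large, and these bundles have become the standard examples of ample bundles that are far from being globally generated (see \cite{Laz}, Example 6.3.17).

An ample bundle on a surface satisfies $c_1^2>c_2$ (Kleiman \cite{Kl1}). In our case
$$c_1(E_d)^2-c_2(E_d)=d^2-8d+10,$$
which is negative for $2\leq d\leq 6$ and equals $3$ for $d=7$. This leads to the following: \\

{\bf Question.} {\it Is Kleiman's inequality the only obstruction? In other words, is $E_d$ ample for every $d\geq 7$?} \\

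The known existence proofs (\cite{Gie}, and \cite{Laz}, Theorem 6.3.65) start from an ample quotient of a trivial bundle and pull it back by a map of large, unspecified degree. They give no value of $d$, and we know of no earlier explicit bound. Ampleness of stable bundles on $\PP^2$ was studied by Le Potier \cite{LP}. More recently, Huizenga and Kopper \cite{HK} classified the Chern characters for which the general stable bundle is both ample and globally generated. For characters satisfying the obvious slope conditions, they also proved ampleness after passing to a large multiple. Neither of their theorems applies to $E_d$, which has rank two and no sections.

We show that the answer is yes. In Section \ref{sec_construction} we study the cokernel $F$ of a general map $\OO(-2)^2\to\OO^4$. We construct four sections of $(\mathrm{Sym}^3F)(-1)$ without common zeros on $\PP(F)$, and hence a morphism $\Phi:\PP(F)\to\PP^3$.

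In Section \ref{sec_main} we prove that $\Phi$ is finite. A pull-back by cubic forms then settles the case $d=7$, and a degeneration to a reducible threefold gives all larger $d$ (Theorem \ref{thm_main}).

Section \ref{sec_applications} extends the result to other surfaces and describes a case that the method does not reach.

\begin{remark}
Pulling back by a finite map and then using the openness of ampleness is the method of \cite{Gie} and \cite{Laz}. The residual conic of Section \ref{sec_construction} is the classical determinant of linkage theory (\cite{PS}). Describing a determinantal net by its matrix of syzygies, as we do in Lemma \ref{lem_rational}, follows Ellingsrud, Piene and Str{\o}mme \cite{EPS}. What is new is the morphism $\Phi$ and its finiteness.
\end{remark}

\subsubsection*{Notation and Conventions}
We work over $\CC$. For a coherent sheaf $E$, the scheme $\PP(E)$ parametrizes one-dimensional quotients. On $\PP^2\times\PP^3$ and its subschemes, $H$ and $\xi$ denote the hyperplane classes of the two factors. We use that ampleness is an open condition in proper families (\cite{Laz}, Theorem 1.2.17).

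Put $W=H^0(\OO_{\PP^2}(1))$ and $Q=H^0(\OO_{\PP^2}(2))$. A three-dimensional subspace $N\subset Q$ is a {\it determinantal net} if it has no fixed component and is spanned by the maximal minors of a $3\times 2$ matrix of linear forms. By the Hilbert--Burch theorem, such a net generates the ideal of a subscheme of length three. Its linear syzygies form a two-dimensional space, and the minors of their matrix give back the generators. Determinantal nets form a family of dimension at most $6$.

Let $S_i$ be the space of binary forms of degree $i$, and put
$$V=S_1\oplus S_1,\qquad A=S_2\oplus S_2 .$$
For pairs of binary forms we write $v\wedge w=v_1w_2-v_2w_1$. If $0\neq t\in S_1$, then $w(t)\in\CC^2$ is the value of the pair $w$ at a chosen nonzero vector annihilated by $t$. We take $\PP^3$ to be the space of lines in $V$. It contains the quadric $\Theta$ of pairs $y=(y_1,y_2)$ with linearly dependent entries, that is, of the pairs $y=uc$ with $u\in S_1$ and $c\in\CC^2$.

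\section{Basic construction}\label{sec_construction}

A $4\times 2$ matrix of conics is a linear map $\mu:S_1\otimes V\to Q$. It defines a map $S_1\otimes\OO(-2)\to V^*\otimes\OO$ on $\PP^2$, with cokernel $F$, and
$$X=\PP(F)=\{(x,y)\in\PP^2\times\PP^3:\ \mu(u\otimes y)(x)=0\text{ for all }u\in S_1\}.$$
Let $\pi:X\to\PP^3$ be the projection. When $F$ is a bundle of rank two, $X$ is a complete intersection of two divisors of class $2H+\xi$. On $X$ we then have
$$\xi^3=4,\qquad H\xi^2=4,\qquad H^2\xi=1.$$
For the class $L=3\xi-H$ this gives
\begin{equation}\label{eq_numbers}
L^3=9,\qquad \xi L^2=13 .
\end{equation}

Let $m:S_1\otimes V\to A$ be multiplication, and let $G$ be the variety of isomorphisms $g:A\to Q$. When $\mu=g\circ m$, we identify $A$ with $Q$ by means of $g$. The fiber $\pi^{-1}(y)$ is then the base scheme of the pencil of conics $S_1y\subset A$.

\begin{lemma}\label{lem_construction}
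There is a dense open subset $G^\circ\subset G$ such that the $\GL(V)$-orbits of the matrices $g\circ m$, $g\in G^\circ$, are dense in the space of all matrices, and such that for $g\in G^\circ$:

i) $F$ is a bundle of rank two and $\pi$ is finite;

ii) there is a subbundle $\mc N\subset A\otimes\OO_X$ of rank three, with $\det\mc N=\OO_X(H-4\xi)$, whose fiber $N_p$ at $p=(x,y)$ is a determinantal net containing $S_1y$; the point $x$ is determined by $y$ and $N_p$;

iii) $y\wedge N_p$ is a line in $S_3$ for every $p$, and $p\mapsto y\wedge N_p$ is a morphism $\Phi$ from $X$ onto the projective space of binary cubics, with $\Phi^*\OO(1)=\OO_X(L)$.
\end{lemma}

\begin{proof}
We proceed in four steps. \\

{\it Step 1.} A general $\mu$ is surjective, with a two-dimensional kernel $K\subset S_1\otimes V$. The contraction $S_1^*\otimes K\to V$ is an isomorphism for $K=\ker m=\Lambda^2S_1\otimes\CC^2$, and hence for general $K$. Any two subspaces with this property are related by an element of $\GL(V)$, since an isomorphism between them induces one through the contractions. So a general matrix has the form $g\circ m$ after a change of coordinates in $V$. The density statement follows, for any dense open subset of $G$. \\

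{\it Step 2.} We define $G^\circ$ by the following conditions, for all nonzero $t\in S_1$, $y\in V$, $c\in\CC^2$ and $\sigma\in S_2$:
\begin{itemize}
\item[(a)] the web $tV$ has no base point;
\item[(b)] the pencil $S_1y$ has no fixed component;
\item[(c)] the net $S_2c$ is not in the closure of the set of determinantal nets;
\item[(d)] the pencil $\sigma\CC^2$ contains a smooth conic.
\end{itemize}
Each condition says that two closed subvarieties of a Grassmannian are disjoint, one of them being moved by $g$. By Kleiman's theorem \cite{Kl2}, this holds for general $g$ if the sum of their dimensions is less than the dimension of the Grassmannian. The four inequalities are
$$1+6<8,\qquad 3+4<8,\qquad 1+6<9,\qquad 2+4<8 .$$
For the last one, recall that a pencil of singular conics has either a fixed line or a common singular point.

Condition (a) says that $S_1\otimes\OO(-2)\to V^*\otimes\OO$ is injective on every fiber, and (b) says that $\pi$ is finite. This proves i). \\

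{\it Step 3.} Let $p=(x,y)\in X$. Choose a basis $f,f'$ of $S_1y$ and a basis $l_1,l_2$ of the linear forms vanishing at $x$. Write
$$f=a_1l_1+a_2l_2,\qquad f'=b_1l_1+b_2l_2,\qquad w=a_1b_2-a_2b_1,$$
with $a_i,b_i\in W$. The pairs $(a_1,a_2)$ and $(b_1,b_2)$ are unique up to adding multiples of $(l_2,-l_1)$. These changes add to $w$ an arbitrary linear combination of $f$ and $f'$. We have
\begin{equation}\label{eq_link}
l_1w=b_2f-a_2f',\qquad l_2w=a_1f'-b_1f .
\end{equation}
If $w\in S_1y$, we may arrange that $w=0$. Since $f$ and $f'$ are coprime, (\ref{eq_link}) then forces all $a_i$ and $b_i$ to vanish, which is absurd. Hence $N_p=\langle f,f',w\rangle$ is a well-defined net. It is determinantal, being spanned by the minors of the matrix with rows $(a_1,a_2)$, $(b_1,b_2)$, $(-l_2,l_1)$.

The choices can be made regularly near each point of $X$, so the $N_p$ form a subbundle $\mc N$ containing $\Pi=S_1\otimes\OO_X(-\xi)$. A change of the basis $f,f'$ multiplies $w$ by its determinant, and a change of the basis $l_1,l_2$ divides $w$ by its determinant. The linear forms vanishing at $x$ form the bundle $\Omega_{\PP^2}(1)$, of determinant $\OO(-1)$. Therefore
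$$\mc N/\Pi\cong\OO_X(H-2\xi),\qquad \det\mc N\cong\OO_X(H-4\xi).$$
The linear forms $l$ with $lw\in(f,f')$ include $l_1$ and $l_2$, by (\ref{eq_link}). They do not fill $W$, because the ideal $(f,f')$ is saturated. So $y$ and $N_p$ determine $x$. This proves ii). \\

{\it Step 4.} The map $A\to S_3$, $w\mapsto y\wedge w$, vanishes on $S_1y$. It induces a map
$$\OO_X(H-2\xi)\cong\mc N/\Pi\longrightarrow S_3\otimes\OO_X(\xi),$$
that is, four sections of $\OO_X(L)$. If $y\notin\Theta$, then $y_1$ and $y_2$ are coprime, and the kernel of $w\mapsto y\wedge w$ is exactly $S_1y$. If $y=uc\in\Theta$, the kernel is $S_2c$, which differs from $N_p$ by (c). Thus $y\wedge N_p\neq 0$ in both cases, and the four sections define a morphism $\Phi$. It is surjective because $L^3>0$.
\end{proof}

For $y\notin\Theta$ and $0\neq\kappa\in S_3$, put
$$N(y,\kappa)=\{w\in A:\ y\wedge w\in\CC\kappa\}.$$
This three-dimensional subspace of $A$ does not depend on $g$. By Step 4,
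\begin{equation}\label{eq_net}
N_p=N(y,\kappa)\qquad\text{if }p=(x,y),\quad y\notin\Theta,\quad \Phi(p)=[\kappa].
\end{equation}

\section{Main Result}\label{sec_main}

\begin{theorem}\label{thm_main}
Let $a\geq 1$ and $d_1,d_2\geq 7a$ be integers. Then the cokernel of a general map
$$\OO_{\PP^2}(-d_1)\oplus\OO_{\PP^2}(-d_2)\longrightarrow\OO_{\PP^2}(-a)^4$$
is an ample vector bundle. In particular, $E_d$ is ample if and only if $d\geq 7$.
\end{theorem}

The main point is that $\Phi$ is finite for general $g$. Suppose that $\Gamma\subset X$ is an irreducible curve contracted by $\Phi$, and put $n=\xi\cdot\Gamma$. Then $n>0$ because $\pi$ is finite, and
\begin{equation}\label{eq_degrees}
H\cdot\Gamma=3n,\qquad \deg\mc N|_\Gamma=-n .
\end{equation}
We exclude such curves in two lemmas. By a rational normal curve in $\PP^3$ we mean a line, a smooth conic or a twisted cubic.

\begin{lemma}\label{lem_rational}
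For general $g\in G^\circ$, no curve contracted by $\Phi$ is mapped by $\pi$ isomorphically onto a rational normal curve.
\end{lemma}

\begin{proof}
Let $B\cong\PP^1$ be a rational normal curve of degree $n$. Restriction to $B$ is a surjective linear map from the space of all matrices $\mu$ to
$$R=\Hom\big(S_1\otimes\OO_{\PP^1}(-n),\,Q\otimes\OO_{\PP^1}\big),\qquad \dim R=12n+12 .$$
Let $R'\subset R$ be the set of maps that factor through a subbundle $\mc M\subset Q\otimes\OO_{\PP^1}$ of degree $-n$, all of whose fibers are determinantal nets. If $B$ lifts to a contracted curve, then the restriction of $\mu$ lies in $R'$, by (\ref{eq_degrees}).

We claim that $\dim R'\leq 7n+12$. Granting this, $R'$ has codimension at least $5n$, whereas the curves $B$ of degree $n\leq 3$ form a family of dimension $4n$. So the matrices whose restriction to some $B$ lies in $R'$ form a $\GL(V)$-invariant set that is not dense. The lemma then follows from the density statement in Lemma \ref{lem_construction}.

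To prove the claim, let $\alpha:\mc K\to\mc M\otimes W$ be the inclusion of the rank two bundle of linear syzygies. The minors of $\alpha$ give a map
$$\nu_\alpha:\det\mc K\otimes(\det\mc M)^{-1}\otimes\mc M\longrightarrow Q\otimes\OO_{\PP^1},$$
which on each fiber is a nonzero multiple of the inclusion. Hence $\det\mc K\cong\det\mc M$, and $\alpha$ determines the inclusion of $\mc M$ up to a constant. Write
$$\mc M=\bigoplus_{i=1}^3\OO(-m_i),\qquad \mc K=\OO(-k_1)\oplus\OO(-k_2),$$
with $0\leq m_1\leq m_2\leq m_3$, $k_1\leq k_2$ and $\sum m_i=k_1+k_2=n$. Every syzygy involves at least two generators, so $k_1\geq m_2$. No row of $\alpha$ vanishes, since its three minors are independent, so $k_2\geq m_3$. Put $\epsilon=\max(m_3-k_1-1,0)$. These inequalities give
$$h^1(\mc K^*\otimes\mc M)=\epsilon,\qquad h^1(\mc K^*\otimes\mc K)\geq\epsilon,\qquad h^1(\mc M^*\otimes\mc M)\geq 2\epsilon .$$
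By Riemann--Roch,
\begin{equation}\label{eq_count}
3\dim\Hom(\mc K,\mc M)-\dim\Aut\mc K-\dim\Aut\mc M\leq 3(n+6)-4-9=3n+5 .
\end{equation}

Fix one of the finitely many splitting types. The corresponding nonzero elements of $R'$ have the form $\nu_\alpha\circ\beta$, where $\nu_\alpha$ is injective and $\beta$ lies in the space $\Hom(\OO(-n)^2,\mc M)$, of dimension $4n+6$. The line spanned by $\nu_\alpha\circ\beta$ is unchanged by the action of $\Aut\mc K\times\Aut\mc M\times\CC^*$ on the pairs $(\alpha,\beta)$, where $\CC^*$ rescales $\beta$. The stabilizer of a pair is one-dimensional. Indeed, its component in $\Aut\mc M$ preserves $\nu_\alpha$ up to a constant, so it is a scalar, and it determines the other two components. With (\ref{eq_count}) we obtain
$$\dim R'\leq (3n+5)+(4n+6)+1=7n+12. \qedhere$$
\end{proof}

\begin{lemma}\label{lem_contracted}
For very general $g\in G^\circ$, every irreducible curve contracted by $\Phi$ is mapped by $\pi$ isomorphically onto a rational normal curve.
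\end{lemma}

\begin{proof}
Let $\Phi(\Gamma)=[\kappa]$. We take linear factors of $\kappa$ up to scalars. For such a factor $t$, let $c_t(y)=[y(t)]\in\PP^1$. This is the projection from the line $\ell_t=\{y:\ y(t)=0\}$. Since $\pi$ is finite, it is enough to show that $\Gamma$ maps birationally onto a rational normal curve. The first three steps hold for every $g\in G^\circ$. \\

{\it Step 1. Suppose that $\pi(\Gamma)$ is a line.} Then $\Gamma$ is a component of a curve of class $\xi^2$. As $H$ is nef, $3n\leq H\xi^2=4$. So $n=1$, and we are done.

This covers the case $\pi(\Gamma)\subset\Theta$. For if $y=uc$, then $u$ divides $y\wedge w$ for all $w$; thus $u$ is a factor of $\kappa$ and $y\in\ell_u$. From now on we assume that $\pi(\Gamma)$ is not a line. Then $y\notin\Theta$ at a general point of $\Gamma$, and each $c_t$ is a rational map on $\Gamma$. By (\ref{eq_net}) and Lemma \ref{lem_construction}~ii), the map $\Gamma\to\pi(\Gamma)$ is birational. \\

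{\it Step 2. Suppose that some $c_t$ is constant on $\Gamma$,} with value $[c]$. Then $\Gamma$ lies on the divisor $D=\{c\wedge y(t)=0\}\in|\xi|$. This divisor is integral, because $H^0(F(-j))=0$ for $j>0$. Over $D$, the functional $w\mapsto c\wedge w(t)$ vanishes on $S_1y$. It therefore defines a section $s$ of $\OO_D(2\xi-H)$, and $s$ vanishes on $\Gamma$.

If $s$ were zero, then $D$ would lie in the pull-back by $\Phi$ of the plane of cubics divisible by $t$, and $L-\xi$ would be effective. This is impossible, since $L$ is nef and $(L-\xi)L^2=-4$ by (\ref{eq_numbers}). Hence $\Gamma$ is a component of a curve of class $\xi(2\xi-H)$, and
$$3n\leq H\xi(2\xi-H)=7.$$
So $\pi(\Gamma)$ is a smooth conic. \\

{\it Step 3. Suppose that no $c_t$ is constant on $\Gamma$.} For two factors $t,t''$ of $\kappa$, possibly equal, let $r(t,t'')$ be the number of conditions that the curve $(c_t,c_{t''})(\Gamma)\subset\PP^1\times\PP^1$ imposes on forms of bidegree $(1,1)$. This curve dominates both factors. So $r(t,t'')\geq 3$, with equality exactly when it is the graph of an automorphism.

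Assume that $\kappa=t_1t_2t_3$ has distinct factors and that $r(t_i,t_j)=3$ for all $i\neq j$. Then $c_{t_2}$ and $c_{t_3}$ are M\"obius functions of $c_{t_1}$ on $\Gamma$. A point $y\notin\Theta$ is the only solution $[v]$ of the three linear equations $y(t_i)\wedge v(t_i)=0$, since they force the quadratic form $y\wedge v$ to vanish. By Cramer's rule, $y$ is given on $\Gamma$ by cubic forms in $c_{t_1}$. Thus $\pi(\Gamma)$ has degree at most three, and each $c_{t_i}$ is birational on it. It is not a plane cubic, for then the disjoint lines $\ell_{t_1}$ and $\ell_{t_2}$ would both pass through its unique singular point. So it is a rational normal curve.

In all remaining cases we can write $\kappa=tt't''$ in such a way that one of the following holds:
\begin{itemize}
\item[(I)] $t,t',t''$ are distinct and $r(t,t'')=4$;
\item[(II)] $t=t'$ and $r(t,t'')\geq 3$.
\end{itemize}
Put $r=4$ in case (I) and $r=3$ in case (II). We will show that, for fixed $t,t',t''$, the elements $g\in G^\circ$ that admit such a curve form a set of codimension at least $r$. The triples $(t,t',t'')$ form a family of dimension $r-1$, and the curves are parametrized by countably many varieties. So the lemma will follow. \\

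{\it Step 4. Finitely many candidates.} The vector group
$$U=\Hom(A/tV,\ tV\cap t'V)$$
acts on $A$ by $w\mapsto w+h(w)$, and it acts freely on $G$. It suffices to prove the codimension estimate in each orbit. Fix $g_0\in G^\circ$ and use it to identify $A$ with $Q$. A net $N\subset A$ is determinantal with respect to $g_0\circ(1+h)$ exactly when $(1+h)N$ is determinantal.

For $y\notin\Theta$, put
\begin{gather*}
V_y=\{v\in V:\ y\wedge v\in\CC\,t't''\}=\langle\, y,\ t'y(t'')\,\rangle,\\
T_y=\{w\in A:\ y(t')\wedge w(t')=0\}.
\end{gather*}
Both spaces are unchanged if $y$ is replaced by another point of $V_y$ outside $\Theta$. We have
$$N(y,\kappa)\cap tV=tV_y,\qquad N(y,\kappa)\subset T_y .$$
The net $(1+h)N(y,\kappa)$ has the same two properties, because $1+h$ fixes $tV$ pointwise and $t'V\subset T_y$.

Let $I$ be the set of pairs $(y,N)$ such that $y\notin\Theta$, the pencil $tV_y$ contains a smooth conic, and $N$ is a determinantal net with $tV_y\subset N\subset T_y$. Let $\mc C$ be the image of $I$ in the Grassmannian of nets. We claim that $\dim\mc C\leq 1$.

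The base scheme of such a pencil $tV_y$ is a divisor of degree four on a smooth conic. It has finitely many subschemes of length three, so $I\to\PP^3$ has finite fibers. The fibers of $I\to\mc C$ have positive dimension. It therefore suffices to show that $I$ does not dominate $\PP^3$.

The base points $x$ of $tV_y$ are given by the equations
$$(ty)(x)=0,\qquad (tt'y(t''))(x)=0,$$
which are linear in $y$. They are independent unless $x$ is a base point of $tt'\CC^2$ or of $tt''\CC^2$. By (d), these base points form a finite set $Z$. By (a), the first equation is never trivial, so no point of $Z$ is a base point of $tV_y$ for general $y$. Over $\PP^2\setminus Z$ the two equations define a $\PP^1$-bundle $J$, which is smooth and irreducible. By (d) and generic smoothness, $J\to\PP^3$ restricts to an irreducible \'etale cover $J^\circ$ of degree four over a dense open set.

To $(x,y)\in J^\circ$ attach the net of conics through the other three base points. These are all the determinantal nets containing $tV_y$. If $I$ dominated $\PP^3$, then this net would lie in $T_y$ at every point of $J^\circ$, by irreducibility. But the four base points impose independent conditions on conics, so the four nets over $y$ span $A$, whereas $T_y$ is a hyperplane. This proves the claim.

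Now let $\Gamma$ be a curve of type (I) or (II) for $g_0\circ(1+h)$. The conic $tt'y(t'')$ is smooth at a general point of $\Gamma$, by (d) and because $c_{t''}$ is not constant. So the nets $(1+h)N_p$, for general $p\in\Gamma$, lie in $\mc C$. They vary with $p$, by (\ref{eq_degrees}). Hence they are dense in one of the finitely many components of the closure of $\mc C$. \\

{\it Step 5. The conditions imposed by one candidate.} Suppose that $(h_1,\Gamma_1)$ and $(h_2,\Gamma_2)$ lead to the same component, and put $h=h_1-h_2$. For a general point $(x,y)\in\Gamma_1$ there is then a point $\tilde y\notin\Theta$ with
$$(1+h)N(y,\kappa)=N(\tilde y,\kappa).$$
Intersecting with $tV$, we find $\tilde y\in V_y$. After rescaling, $\tilde y=y+\lambda t'y(t'')$ for some $\lambda\in\CC$. In particular, $\tilde y(t'')$ is a nonzero multiple of $y(t'')$.

Take $w=uy\in N(y,\kappa)$, where $u\in S_1$ is not a multiple of $t$, and write $h(w)=tv$ with $v\in V$. Both $\tilde y\wedge w$ and $\tilde y\wedge(w+tv)$ are divisible by $t't''$. Hence so is $t(\tilde y\wedge v)$. In case (I) and in case (II), it follows that $t''$ divides $\tilde y\wedge v$. Thus
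$$y(t'')\wedge v(t'')=0 .$$

Identify $A/tV$ with $\CC^2$ by $w\mapsto w(t)$. Then $w(t)\mapsto v(t'')$ is an endomorphism $\bar h$ of $\CC^2$. The linear map $U\to\End(\CC^2)$, $h\mapsto\bar h$, is surjective: in case (I), $v$ ranges over $t'\CC^2$ and $t'\neq t''$, while in case (II), $v$ ranges over $V$. We have shown that
$$y(t'')\wedge\bar h\big(y(t)\big)=0\qquad\text{along }\Gamma_1 .$$
These are $r(t,t'')\geq r$ independent linear conditions on $h$, and they depend only on $\Gamma_1$.

So the elements of the orbit that admit a curve of type (I) or (II) lie in finitely many affine subspaces of codimension at least $r$. This completes the proof of the lemma.
\end{proof}

{\it Proof of the theorem.} By Lemmas \ref{lem_rational} and \ref{lem_contracted}, the morphism $\Phi$ is finite for some $g\in G^\circ$. For this $g$, the class $3\xi-H$ is ample on $X$.

Put $e_i=d_i-a$, so that $e_i\geq 6a$. A map as in the theorem is a pair $f_1,f_2$ of forms of bidegrees $(e_1,1)$ and $(e_2,1)$ on $\PP^2\times\PP^3$. If $E$ is its cokernel, then $\PP(E)$ is the scheme $Y(f_1,f_2)=\{f_1=f_2=0\}$, and $\OO_{\PP(E)}(1)$ has class $\xi-aH$. A $4\times 2$ matrix drops rank in codimension three, so the general $E$ is a bundle of rank two. By the openness of ampleness, it is enough to find one pair, for each $(e_1,e_2)$, such that $\xi-aH$ is ample on $Y(f_1,f_2)$.

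First let $e_1=e_2=6a$. Let $\varphi:\PP^2\to\PP^2$ raise the coordinates to the power $3a$. The preimage of $X$ under the finite map $\varphi\times\mathrm{id}$ is cut out by two forms of bidegree $(6a,1)$. The ample class $3\xi-H$ pulls back to $3(\xi-aH)$, which settles this case.

By symmetry, it remains to pass from $(e_1,e_2)$ to $(e_1+1,e_2)$. Fix a line $\ell=\{l=0\}\subset\PP^2$. Take a general pair $(f_1,f_2)$ of bidegrees $(e_1,1)$ and $(e_2,1)$, and consider the degenerate pair $(lf_1,f_2)$. As a set,
$$Y(lf_1,f_2)=Y(f_1,f_2)\cup\PP(\mc G),$$
where $\mc G$ is the cokernel of the map $\OO_\ell(-e_2)\to\OO_\ell^4$ given by $f_2$. On the first component $\xi-aH$ is ample by induction.

For the second, choose a bundle of rank three and degree $e_2$ on $\ell$ whose summands all have degree at least $\lfloor e_2/3\rfloor>a$. Four general sections generate it, with kernel $\OO_\ell(-e_2)$. So $\mc G(-a)$ is ample for some $f_2$, and hence for general $f_2$. A line bundle that is ample on each component is ample, and the induction is complete.

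Finally, for $a=1$ and $d_1=d_2=d$, the top self-intersection of $\OO_{\PP(E_d)}(1)$ is
$$(\xi-H)^3\big((d-1)H+\xi\big)^2=d^2-8d+10 .$$
It is negative for $2\leq d\leq 6$, so $E_d$ is not ample in that range. \hfill$\Box$\\

\section{Applications}\label{sec_applications}

The bound $d\geq 7$ does not depend on the surface.

\begin{cor}
Let $S$ be a smooth projective surface, let $M$ be an ample and globally generated line bundle on $S$, and let $d\geq 2$. The cokernel of a general map $(M^{-d})^{\oplus 2}\to(M^{-1})^{\oplus 4}$ is an ample vector bundle if and only if $d\geq 7$.
\end{cor}

\begin{proof}
Three general sections of $M$ define a finite morphism $S\to\PP^2$. For $d\geq 7$, the pull-back of $E_d$ is an ample bundle of the required form, so the general one is ample too. For $d\leq 6$ we have $c_1^2-c_2=(d^2-8d+10)M^2<0$.
\end{proof}

We end with three examples.

\begin{example}
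The bundle $E_7$ on $\PP^2$ has $c_1=10$ and $c_2=97$. It is ample, and it is stable because it has no sections. Its value $c_1^2-c_2=3$ is the same as that of $\OO(1)\oplus\OO(1)$.
\end{example}

\begin{example}
Let $F$ be the cokernel of a general map $\OO(-2)^2\to\OO^4$, and let $\tau$ be the largest real number for which $\xi-\tau H$ is nef on $\PP(F)$. We have proved that $\tau>1/3$. Since $(\xi-sH)^3=4-12s+3s^2$ must be nonnegative for $0\leq s\leq\tau$, we obtain
$$\frac13<\tau\leq 2-\sqrt{8/3}=0.367\ldots$$
We do not know whether the upper bound is attained.
\end{example}

\begin{example}
For $a\geq 2$, Theorem \ref{thm_main} leaves a gap. The cokernel of a general map $\OO(-d)^2\to\OO(-a)^4$, with $d>a$, has $c_1=2d-4a$ and $c_1^2-c_2=d^2-8ad+10a^2$. Ampleness therefore requires $d>(4+\sqrt6)a$, while the theorem gives it for $d\geq 7a$. The first undecided case is $(a,d)=(2,13)$, where $c_1^2-c_2=1$.
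\end{example}

\end{document}
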